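\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{On weakly smooth morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\stacks}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{stacks}}

\begin{document}

\maketitle

\begin{abstract}
We determine all morphisms of schemes for which lifts along Henselian pairs exist, without asking that they be unique. They are the morphisms which, locally and after adding variables, are weakly \'etale over an affine space. The characterization of weakly \'etale morphisms by de Jong and Olander corresponds to the case of vanishing differentials. We also describe these morphisms by a tubular neighborhood of the diagonal, and show that between locally Noetherian schemes over $\mathbf{Q}$ they are exactly the formally smooth morphisms.
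\end{abstract}

\section{Introduction}

Consider a morphism of schemes $f : X \to Y$, a Henselian pair $(A,I)$, and a commutative square
\begin{equation}
\label{equn-square}
\begin{tikzcd}
\Spec(A/I) \ar[r, "t"]\ar[d] & X \ar[d, "f"] \\
\Spec(A) \ar[r]\ar[ur, dashed] & Y.
\end{tikzcd}
\end{equation}
We say $f$ \emph{has Henselian lifts} if every such square admits at least one dashed arrow. De Jong and Olander \cite[Theorem 1]{dJO} proved that every such square admits exactly one if and only if $f$ is weakly \'etale, that is, $f$ and its diagonal are flat. Our purpose is to remove the uniqueness from their theorem.

For a ring $S$ and a possibly infinite set of variables $y$, write $S\{y\}$ for the Henselization of $S[y]$ along $(y)$. Call a ring map $R \to S$ \emph{weakly smooth} if there are sets of variables $x, y$ and a weakly \'etale map of $R$-algebras $R[x] \to S\{y\}$. Call $f$ \emph{weakly smooth} if $X$ is covered by affine opens $\Spec(S)$, each mapping into an affine open $\Spec(R) \subset Y$ with $R \to S$ weakly smooth.

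\begin{thm}
\label{thm-main}
A morphism of schemes has Henselian lifts if and only if it is weakly smooth.
\end{thm}

There is no finiteness or separation hypothesis. Like weak \'etaleness, the condition can be expressed through the diagonal. In the next statement $(S \otimes_R S)^h$, $\Sym_S(\Omega_{S/R})^h$ and $P^h$ are Henselizations along the kernels of the maps to $S$.

\begin{thm}
\label{thm-diagonal}
For a ring map $R \to S$ the following are equivalent.
\begin{enumerate}
\item $R \to S$ has Henselian lifts.
\item $R \to S$ is weakly smooth.
\item There are a surjection $P \to S$ from a polynomial $R$-algebra and an isomorphism of $R$-algebras $P^h \cong S\{y\}$ compatible with the maps to $S$.
\item $R \to S$ is ind-smooth, $\Omega_{S/R}$ is projective, and $(S \otimes_R S)^h \cong \Sym_S(\Omega_{S/R})^h$ as augmented $S$-algebras.
\end{enumerate}
\end{thm}

The variables $y$ cannot be left out of the definition (Example \ref{example-variables}), but they are not needed in finite rank.

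\begin{thm}
\label{thm-finite}
Let $f : X \to Y$ be a morphism with $\Omega_{X/Y}$ of finite type. The following are equivalent.
\begin{enumerate}
\item $f$ has Henselian lifts.
\item Locally on $X$, $f$ factors through a weakly \'etale morphism to some $\mathbf{A}^n_Y$.
\item $f$ is flat and is locally given by ring maps $R \to S$ with $(S \otimes_R S)^h \cong S\{v_1, \ldots, v_n\}$ as augmented $S$-algebras.
\end{enumerate}
\end{thm}

Taking $n = 0$, we see that $f$ is weakly \'etale as soon as it has Henselian lifts and is formally unramified. Thus in the theorem of de Jong and Olander uniqueness need only be tested on square zero ideals. In characteristic zero the condition on the diagonal is automatic.

\begin{thm}
\label{thm-char-zero}
A map of $\mathbf{Q}$-algebras $R \to S$ has Henselian lifts if and only if it is ind-smooth and $\Omega_{S/R}$ is projective. A morphism of locally Noetherian $\mathbf{Q}$-schemes has Henselian lifts if and only if it is formally smooth.
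\end{thm}

Both assertions fail in characteristic $p$ (Example \ref{example-p}). One question is left open: we do not know whether ``ind-smooth'' can be replaced by ``flat'' in Theorem \ref{thm-diagonal}.4 when $\Omega_{S/R}$ is not finitely generated.

That smooth ring maps have Henselian lifts goes back to Elkik \cite{Elk}; see \cite[Appendix D]{Dru} and \cite[Section 5.2]{Dev} for related statements under finiteness hypotheses. Smooth morphisms of schemes reduce to this case by the affine \'etale neighborhoods of \cite{AHHR}. Without finiteness, the closest result is that of de Jong and Olander, whose lifting theorem for weakly \'etale maps we use throughout. Datta and Olander \cite{DO} study lifting along a class of nil ideals in characteristic $p$.

The main difficulty is that the inverse function theorem fails in infinitely many variables. Lemma \ref{lemma-disc} is our substitute. We combine it with Gromov's method of extending and composing sprays \cite[1.3 and 3.5.B]{Gro} and with Kaplansky's reduction to the countable case \cite{Kap}. The latter is used much as in Raynaud and Gruson's proof that projectivity is a local property \cite{RG}.

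\section{Henselian germs}

In this section we fix notation and prove some statements about the rings $k\{y\}$. Given a surjection $A \to S$, we write $A^h$ for the Henselization along its kernel. We use the standard properties of Henselian pairs, Henselizations and weakly \'etale maps found in \stacks{09XD}, \stacks{0EM7} and \stacks{092A}. In particular, Henselization is ind-\'etale and commutes with quotients and filtered colimits, and $k\{y\}\{z\} = k\{y,z\}$. An $R$-algebra $S$ is \emph{ind-smooth} if it is a filtered colimit of smooth $R$-algebras, or equivalently if every map to $S$ from a finitely presented $R$-algebra factors through a smooth one. We rely on four results.
\begin{itemize}
\item[(W)] If $f$ is weakly \'etale, every square (\ref{equn-square}) has a unique dashed arrow \cite[Theorem 1]{dJO}.
\item[(E)] Smooth ring maps have Henselian lifts \stacks{0H74}.
\item[(A)] Let $(A,I)$ be the Henselization of a pair whose ring is of finite type over $\mathbf{Z}$ or $\mathbf{Q}$, and let $D$ be a finitely presented $A$-algebra. Every $A$-algebra map from $D$ to the $I$-adic completion of $A$ agrees modulo $I^2$ with an $A$-algebra map $D \to A$ \stacks{0AH5}.
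\item[(N)] If $Z$ is an affine closed subscheme of a quasi-separated scheme $U$, there is an \'etale morphism $W \to U$ with $W$ affine and $W \times_U Z = Z$ \cite[Theorem 1.2]{AHHR}.
\end{itemize}

\begin{lemma}
\label{lemma-same}
Let $A \to A' \to S$ be ring maps with $A \to A'$ weakly \'etale and $A \to S$ surjective. Then $A^h \to A'^h$ is an isomorphism.
\end{lemma}

\begin{proof}
This map is weakly \'etale, being a map of weakly \'etale $A$-algebras. By (W) it has a retraction compatible with the maps to $S$. By the uniqueness in (W), the composite $A'^h \to A^h \to A'^h$ is the identity.
\end{proof}

A \emph{germ} over a ring $k$ is an augmented $k$-algebra $C$ which is Henselian along its augmentation ideal $J_C$. Maps of germs $k\{y\} \to C$ correspond to families of elements of $J_C$, so we call $k\{y\}$ \emph{free}. A retract of a free germ is called \emph{projective}; any surjection of germs onto it has a section. If $T$ is a germ, so is $T\{w\}$, and it is the Henselization of $T[w]$ along $(J_T, w)$. Given a map of germs $T \to C$, we call a family $(w_j)$ in $J_C$ a \emph{$T$-basis} if it induces an isomorphism $T\{w\} \to C$.

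\begin{lemma}
\label{lemma-inverse}
A $T$-basis of $C$ remains one if finitely many of its members are changed by elements of $J_C^2$.
\end{lemma}

\begin{proof}
Absorbing the unchanged members into $T$, we may assume the basis $w$ is finite. The new elements $z_j$ come from an \'etale $T[w]$-algebra $Q$ with $Q/(w) = T$. The determinant of $(\partial z_j/\partial w_l)$ maps to $1 \in k$, and after inverting it $Q$ is \'etale over the polynomial ring $T[z]$. Apply Lemma \ref{lemma-same} to $T[z] \to Q \to k$.
\end{proof}

\begin{lemma}
\label{lemma-cancel}
Let $T \to C \leftarrow T'$ be maps of germs. Suppose $C$ has a $T$-basis $(w_j)_{j \in \Lambda}$ and a $T'$-basis $(w'_j)_{j \in \Lambda}$ with $w_j \equiv w'_j \bmod J_C^2$. Then $T \cong T'$.
\end{lemma}

\begin{proof}
It is enough to find a family $z$ which is both a $T$-basis and a $T'$-basis, for then $T \cong C/(z) \cong T'$. Consider pairs consisting of a subset $\Gamma \subset \Lambda$ and elements $z_j \in \{w_j, w'_j\}$, $j \in \Gamma$, which form both a $T$-basis of $T\{w_\Gamma\}$ and a $T'$-basis of $T'\{w'_\Gamma\}$. By Zorn's lemma there is a maximal pair. Suppose $\Gamma \neq \Lambda$.

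We construct finite sets $\Delta_1 \subset \Delta_2 \subset \cdots$ in $\Lambda \setminus \Gamma$ and elements $z_j \in \{w_j, w'_j\}$ for $j \in \Delta_n$, starting with any one-element set and either choice. By Lemma \ref{lemma-inverse}, the $z_j$ with $j \in \Gamma \cup \Delta_n$, completed by the remaining $w_j$, always form a $T$-basis of $C$. For $n$ odd, express the $w_j$ with $j \in \Delta_n$ in this basis, and the $z_j$ with $j \in \Delta_n$ in the basis $w$. Only finitely many indices occur. Add those outside $\Gamma$ to $\Delta_n$ to obtain $\Delta_{n+1}$, and put $z_j = w_j$ for the new ones. Then
$$
w_j \in T\{z_{\Gamma \cup \Delta_{n+1}}\} \quad\text{and}\quad z_j \in T\{w_{\Gamma \cup \Delta_{n+1}}\} \quad\text{for } j \in \Delta_n.
$$
For $n$ even do the same with $T'$ and $w'$. Let $\Gamma' = \Gamma \cup \bigcup \Delta_n$. The map $T\{z_{\Gamma'}\} \to C$ is a colimit of injections, and by the displayed relations its image is $T\{w_{\Gamma'}\}$. The same holds for $T'$, which contradicts maximality.
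\end{proof}

The next lemma is the heart of the paper. Its proof uses only finitely many coefficients, which is what allows us to apply (A) over an arbitrary ring.

\begin{lemma}
\label{lemma-disc}
Let $k$ be a ring and let $v = (v_1, \ldots, v_n)$ and $w$ be finite sets of variables. Let $G \in k\{v,w\}^n$ satisfy $G \equiv av + bw \bmod (v,w)^2$, where $a, b$ are matrices over $k$ such that $(1-a)a = bc$ for some matrix $c$. Let $F$ be a finite tuple of elements of $k\{v\}$ with $F(G(v,w)) = F(v)$. Then there is $\tau \in k\{u_1, \ldots, u_n\}^n$ with
$$
\tau \equiv (1-a)u \bmod (u)^2 \quad\text{and}\quad F(\tau) = F(0).
$$
\end{lemma}

\begin{proof}
The data and the identities descend to a finitely generated subring, so assume $k$ is of finite type over $\mathbf{Z}$. Assume also $F(0) = 0$. The entries of $F$ come from an \'etale $k[v]$-algebra $Q$ with $Q/(v) = k$, and we are looking for a map $Q/(F) \to k\{u\}$ with a given reduction modulo $(u)^2$. By (A) it suffices to find $\tau$ with entries in $k[[u]]$. Put $\fm = (u) \subset k[[u]]$.

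We construct vectors $\tau_j$ and $\omega_j$ with entries in $\fm$, for $j \geq 1$, such that the sequence
$$
z_0 = \tau_j, \qquad z_i = G(z_{i-1}, \omega_i) \quad (1 \leq i \leq j)
$$
ends with $z_j \equiv 0 \bmod \fm^{j+1}$. Take $\tau_1 = (1-a)u$ and $\omega_1 = -cu$. Given step $j$, put $\tau_{j+1} = \tau_j - z_j$. This changes the $j$th term of the sequence into a vector congruent modulo $\fm^{j+2}$ to
$$
z_j - a^j z_j = (1-a)h, \qquad h = (1 + a + \cdots + a^{j-1})z_j \equiv 0 \bmod \fm^{j+1}.
$$
With $\omega_{j+1} = -ch$, the next term is congruent to $a(1-a)h - bch = 0$ modulo $\fm^{j+2}$, as required.

We have $\tau_{j+1} \equiv \tau_j$ and $F(\tau_j) = F(z_j) \equiv 0$ modulo $\fm^{j+1}$. Hence $\tau = \lim \tau_j$ works.
\end{proof}

Let $D \to B$ be a ring map. We call $\delta \in \Der_D(B,B)$ \emph{integrable} if there is a $D$-algebra map $B \to B\{t\}$ congruent to $\mathrm{id} + t\delta$ modulo $t^2$.

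\begin{lemma}
\label{lemma-integrable}
Let $D \to B$ be of finite presentation.
\begin{enumerate}
\item If $\delta_1, \ldots, \delta_m$ are integrable, there is a $D$-algebra map $B \to B\{u_1, \ldots, u_m\}$ congruent to $\mathrm{id} + \sum u_i\delta_i$ modulo $(u)^2$.
\item Let $h \in B$ and $\delta \in \Der_D(B, B_h)$. If there is a $D$-algebra map $B \to B_h\{t\}$ congruent to $\mathrm{id} + t\delta$ modulo $t^2$, then $h^N\delta$ comes from an integrable derivation for some $N$.
\item If $D$ is a $\mathbf{Q}$-algebra, every $\delta \in \Der_D(B,B)$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Extend the map $B \to B\{u_2\}$ to $B\{u_1\} \to B\{u_1,u_2\}$ by fixing $u_1$, compose it with $B \to B\{u_1\}$, and continue.

2. The colimit of $B[t] \to B[t] \to \cdots$ along $t \mapsto ht$ is $B \oplus tB_h[t]$. Its Henselization along $tB_h[t]$ is the corresponding colimit of copies of $B\{t\}$. Write it as $B \oplus K$. By flatness of Henselization, $h$ acts invertibly on $K$. The localization $B_h \oplus K$ is ind-\'etale over $B_h[t]$. It is Henselian along $K$, because this property depends only on the nonunital ring $K$ \stacks{09XI}. Thus it equals $B_h\{t\}$, and the colimit is $B \oplus tB_h\{t\}$. The given map lifts to this ring, so by finite presentation it factors through the $N$th copy of $B\{t\}$ for some $N$. That copy maps to $B_h\{t\}$ by $t \mapsto t/h^N$.

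3. The algebra $B$ and the derivation descend to a finitely generated $\mathbf{Q}$-subalgebra of $D$, so assume $D$ is of finite type over $\mathbf{Q}$. Apply (A) to $\exp(t\delta) : B \to B[[t]]$.
\end{proof}

\section{Sprays}

In this section $R \to S$ is a ring map and $\Omega_B$ means $\Omega_{B/R}$. For an $R$-algebra map $B \to S$ and a prime $\fq \subset S$, put $\Theta_B(\fq) = \Der_R(B, \kappa(\fq))$. Let $B$ be smooth over $R$. We call a map of $R$-algebras $\theta : B \to S\{u\}$ \emph{submersive} if $\Theta_{S\{u\}}(\fq) \to \Theta_B(\fq)$ is surjective for every prime $\fq$ of $S$. If $\theta \equiv \theta_0 + \sum u_i\delta_i$ modulo $(u)^2$, this says that $\Theta_B(\fq)$ is spanned by the $\delta_i$ and the image of $\Theta_S(\fq)$.

\begin{lemma}
\label{lemma-smooth}
Let $B$ be a smooth $R$-algebra.
\begin{enumerate}
\item There is a finite projective $B$-module $N$ such that $\Sym_B(N)$, after inverting an element with constant term $1$, is \'etale over a polynomial ring $R[x_1, \ldots, x_n]$.
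\item Let $B \to B' \to S\{u\}$ be maps with $B'$ smooth over $R$ and with submersive composite. There are $a_1, \ldots, a_r \in B'$ generating the unit ideal of $S\{u\}$ such that each $B'_{a_i}$ is smooth over $B$. Moreover, $B' \to S\{u\}$ factors through an algebra which is smooth over both $B$ and $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $B = R[x_1, \ldots, x_n]/K$, put $N = K/K^2$, and choose a retraction $\rho$ of $N \to \bigoplus B\,dx_i$. Along the zero section, the map $R[x] \to \Sym_B(N)$, $x_i \mapsto x_i + \rho(dx_i)$, induces the isomorphism $\bigoplus B\,dx_i \to \Omega_B \oplus N$ on differentials.

2. Every maximal ideal of $S\{u\}$ contains $(u)$, so by the Jacobian criterion $B \to B'$ is smooth at its preimage. This gives the $a_i$. For the last assertion take $B'[c_1, \ldots, c_r]/(\sum a_ic_i - 1)$.
\end{proof}

We say $R \to S$ \emph{has enough sprays} if the following holds. For every map $D \to S$ from a finitely presented $R$-algebra, there are a smooth $R$-algebra $B$, an $R$-algebra map $D \to B$, and a submersive map of $D$-algebras $B \to S\{u\}$ with $u$ finite.

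For an $R$-algebra map $D \to S$ let $T(D) = (S \otimes_R D)^h$, a germ over $S$ through the first factor. Maps of germs $T(D) \to C$ are the same as $R$-algebra maps $D \to C$ lifting $D \to S$. Hence, if $D$ is finitely presented, a map from $T(D)$ to a filtered colimit of germs factors through a finite stage, essentially uniquely. We write $T(S/R)$ for $T(S)$. Its module $J/J^2$ is $\Omega_S$.

\begin{lemma}
\label{lemma-spray}
If $R \to S$ is ind-smooth and $T(S/R)$ is projective, then $R \to S$ has enough sprays.
\end{lemma}

\begin{proof}
Put $T = T(S/R)$ and choose $\iota : T \to S\{y\}$ and $\pi : S\{y\} \to T$ with $\pi\iota = \mathrm{id}$. Given $D$, the composite $T(D) \to T \to S\{y\}$ is a map $\varphi : T(D) \to S\{y'\}$ for some finite $y' \subset y$. Since $S$ is ind-smooth, we can find $D \to B \to S$ with $B$ smooth and a map $p : S\{y'\} \to T(B)$ such that
$$
jp = \pi|_{S\{y'\}} \quad\text{and}\quad p\varphi : T(D) \to T(B) \text{ is the canonical map},
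$$
where $j : T(B) \to T$ is the canonical map. By Lemma \ref{lemma-smooth}.1 we may take $B$ \'etale over a polynomial ring. Then $T(B) = S\{v_1, \ldots, v_n\}$ by Lemma \ref{lemma-same}. The map $\iota j$ lands in $S\{y', w\}$ for a finite $w \subset y \setminus y'$. Define
$$
G : S\{v\} = T(B) \xrightarrow{\iota j} S\{y', w\} \longrightarrow T(B)\{w\} = S\{v,w\},
$$
where the second arrow extends $p$ and fixes $w$. On $T(D)$ this is $p\varphi$. So if $F$ is the image in $S\{v\}$ of a finite set of generators of $D$, then $F(G(v,w)) = F(v)$.

Let $av + bw$ be the linear part of $G$. We use stars for the maps induced on the duals of the modules $J/J^2$. Thus $j^*$ is the restriction map $\Der_R(S,S) \to \Der_R(B,S) = S^n$. By construction $\im(a) \subset \im(j^*)$. Let $\xi \in \Der_R(S,S)$. The $y'$-component of $\pi^*\xi$ is $p^*j^*\xi$; call its $w$-component $\omega$. Then
$$
j^*\xi = j^*\iota^*\pi^*\xi = aj^*\xi + b\omega.
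$$
Therefore $(1-a)\im(a) \subset \im(b)$, and $(1-a)a = bc$ for some $c$. Lemma \ref{lemma-disc} gives a map $\tau : T(B) \to S\{u\}$, whose restriction to $B$ is a map of $D$-algebras. It is submersive because $\im(1-a) + \im(j^*) = S^n$.
\end{proof}

We will work under one of the following two hypotheses on $R \to S$.
\begin{itemize}
\item[(P)] There are $g_1, \ldots, g_m$ generating the unit ideal of $S$ such that each $T(S_{g_l}/R)$ is projective.
\item[(Q)] $R$ is a $\mathbf{Q}$-algebra and $\Omega_S$ is projective.
\end{itemize}

\begin{prop}
\label{prop-sprays}
An ind-smooth ring map satisfying \textup{(P)} or \textup{(Q)} has enough sprays.
\end{prop}

\begin{proof}
Given $D \to S$, we will factor it through a smooth $R$-algebra $B$ such that
\begin{itemize}
\item[$(*)$] for every prime $\fq \subset S$, the space $\Theta_B(\fq)$ is spanned by the image of $\Theta_S(\fq)$ and the integrable $D$-derivations of $B$.
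\end{itemize}
This is enough. Indeed, $\delta_1, \ldots, \delta_e$ and $\Theta_S(\fq)$ span $\Theta_B(\fq)$ exactly when $\Omega_B \otimes \kappa(\fq) \to (\Omega_S \oplus S^e) \otimes \kappa(\fq)$ is injective. This is an open condition on $\fq$, since $\Omega_S$ is projective on the members of an affine open cover. So finitely many integrable derivations serve for all $\fq$, and we conclude by Lemma \ref{lemma-integrable}.1.

\underline{Case (P).} Lemma \ref{lemma-spray} gives submersive $D$-algebra maps $B_l \to S_{g_l}\{u\}$. Choose $B$ so large that the $g_l$ lift to $B$ and these maps factor through $D$-algebra maps $B_l \to B_{g_l}\{u\}$. Fix $\fq$, and $l$ with $g_l \notin \fq$. The map from $B_l$ factors, as a map of $D$-algebras, through an \'etale $B_{g_l}[u]$-algebra $Q$ with $Q/(u) = B_{g_l}$. By submersivity $B_l \to Q$ is smooth at the preimage of $\fq$. After localizing $Q$, we may assume it is smooth over $B_l$ and that $Q/(u) = B_h$, where $h \in B$ does not map into $\fq$. Let $\epsilon : Q \to B_h$ be the quotient map.

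Take $\xi \in \Theta_B(\fq)$ and extend it to $Q$. There is $\eta \in \Der_R(S_{g_l}\{u\}, \kappa(\fq))$ which agrees with $\xi$ on $B_l$, and $\eta|_B$ comes from $\Theta_S(\fq)$. The difference $\xi - \eta|_Q$ lies in
$$
\Der_{B_l}(Q, \kappa(\fq)) = \Der_{B_l}(Q, B_h) \otimes_{B_h} \kappa(\fq).
$$
For $\delta \in \Der_{B_l}(Q, B_h)$, the $B_l$-algebra map $\epsilon + t\delta : Q \to B_h[t]/(t^2)$ lifts to $B_h\{t\}$ by (E). Restrict the lift to $B$ and apply Lemma \ref{lemma-integrable}.2. We find that $h^N\delta|_B$ comes from an integrable $D$-derivation, which proves $(*)$.

\underline{Case (Q).} Let $F_1, \ldots, F_r$ generate $D$. As $\Omega_S$ is projective, there are maps $\alpha : \Omega_S \to S^n$ and $\beta : S^n \to \Omega_S$ such that $\beta\alpha$ fixes each $dF_i$. Put $a = \alpha\beta$ and $e_i = \alpha(dF_i)$. For $B$ large enough, $\beta$, $a$ and the $e_i$ lift to $\beta : B^n \to \Omega_B$, $a : B^n \to B^n$ and $e_i \in B^n$, still satisfying $\beta e_i = dF_i$ and $ae_i = e_i$. Consider
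$$
\mu = (\beta, 1-a) : B^n \to \Omega_B \oplus B^n.
$$
The induced map $S^n \to \Omega_S \oplus S^n$ has the left inverse $(\alpha, 1)$. This has two consequences. First, $\mathrm{coker}(\mu)$ is free at the preimage of $\fq$. Second, for $\xi \in \Theta_B(\fq)$ there are $\eta \in \Theta_S(\fq)$ and $\lambda \in \kappa(\fq)^n$ such that the linear form $(\xi - \eta|_B, \lambda)$ kills $\im(\mu)$. Such a form is therefore a $\kappa(\fq)$-linear combination of $B$-valued forms $(\delta, \lambda')$ killing $\im(\mu)$. Since $\mu(e_i) = (dF_i, 0)$, each of these $\delta$ is a $D$-derivation. It is integrable by Lemma \ref{lemma-integrable}.3.
\end{proof}

\section{A criterion for weak smoothness}

Our goal in this section is Proposition \ref{prop-criterion}. We begin with the formal properties.

\begin{lemma}
\label{lemma-formal}
\begin{enumerate}
\item Weakly \'etale ring maps and smooth ring maps are weakly smooth.
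\item Weakly smooth ring maps are stable under base change, composition and transfinite composition.
\item A weakly smooth ring map has Henselian lifts.
\item If $R \to S$ has Henselian lifts, then it is ind-smooth and $T(S/R)$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first case is clear. Let $B$ be smooth and take $N$ as in Lemma \ref{lemma-smooth}.1. If $y'$ is countably infinite, then $N \oplus B^{(y')}$ is free by the Eilenberg swindle. So $(\Sym_B(N)[y'])^h$ has the form $B\{y\}$, and it is ind-\'etale over $R[x,y']$.

2. For base change, note that $S\{y\} \otimes_R R' \to (S \otimes_R R')\{y\}$ is ind-\'etale. Suppose $R[x] \to S\{y\}$ and $S[x'] \to S'\{y'\}$ are weakly \'etale. Then so is each of the maps
$$
R[x,x'] \to S\{y\}[x'] \to S\{y\} \otimes_S S'\{y'\} \to S'\{y,y'\}.
$$
The composite extends the given map $R[x] \to S\{y\}$. We can therefore iterate, and take colimits at limit ordinals.

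3. Polynomial algebras have Henselian lifts, hence so does $S\{y\}$ by (W), hence so does its retract $S$.

4. As in \cite[Section 4]{dJO}, choose a surjection $P \to S$ from a polynomial algebra and a section $S \to P^h$. Then $S$ is a retract of an ind-smooth algebra, so it is ind-smooth. The composite $S \to P^h \to T(P)$ defines a section of $T(P) \to T(S)$, and $T(P)$ is free.
\end{proof}

\begin{prop}
\label{prop-countable}
A countably presented ring map $R \to S$ with enough sprays is weakly smooth.
\end{prop}

\begin{proof}
Write $S$ as the colimit of a sequence of finitely presented $R$-algebras $D_m$, and let $C = S\{y_1, y_2, \ldots\}$. A \emph{neighborhood of level $m$} is an \'etale $D_m[y_1, \ldots, y_m]$-algebra $Q$ with $Q/(y) = D_m$. The ring $C$ is the filtered colimit of the neighborhoods of all levels. We construct maps
$$
R = B_0 \to Q_1 \to B_1 \to Q_2 \to B_2 \to \cdots \to C
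$$
such that the $Q_n$ are neighborhoods of strictly increasing levels, $Q_n \to Q_{n+1}$ is a map of neighborhoods, $B_{n-1} \to B_n$ is smooth, and $B_n \to C$ is submersive. Start with any $Q_1$.

Suppose $Q_n$ is given, of level $m$. Choose a submersive $D_m$-algebra map $B \to S\{u\}$, and identify the $u$'s with some of the $y_i$, $i > m$. Then $B' = B \otimes_{D_m} Q_n$ is \'etale over $B[y_1, \ldots, y_m]$, and $B' \to C$ is submersive. By Lemma \ref{lemma-smooth}.2 there are $a_i \in B'$ and $c_i \in C$, $1 \leq i \leq r$, such that $\sum a_ic_i = 1$ and each $B'_{a_i}$ is smooth over $B_{n-1}$. Choose distinct variables $y_{l_1}, \ldots, y_{l_r}$ which occur neither in the $c_i$ nor in the image of $B'$. Define
$$
B_n = B'[z_1, \ldots, z_r]\big[1/\textstyle\sum a_iz_i\big] \longrightarrow C, \qquad z_i \mapsto c_i + y_{l_i}.
$$
This is well defined, since $1 + \sum a_iy_{l_i}$ is a unit of $C$. It is submersive by the choice of the $y_{l_i}$. The $a_i$ generate the unit ideal of $B_n$, so $B_n$ is smooth over $B_{n-1}$. By finite presentation, $B_n \to C$ factors through a neighborhood $Q_{n+1}$ of level greater than $m$. Enlarging it, we arrange that $Q_n \to Q_{n+1}$ is a map of neighborhoods.

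The ring $B_\infty = \mathrm{colim}\, B_n$ is weakly smooth over $R$ by Lemma \ref{lemma-formal}. It equals $\mathrm{colim}\, Q_n$, which is ind-\'etale over $S[y]$, so $B_\infty \to C$ is weakly \'etale. Thus $C$ is weakly smooth over $R$. Since $C\{y'\} = S\{y,y'\}$, so is $S$.
\end{proof}

\begin{lemma}
\label{lemma-relative}
Let $R \to S' \to S$ be ring maps with $S'$ weakly smooth and $S$ ind-smooth over $R$. If $\Theta_S(\fq) \to \Theta_{S'}(\fq)$ is surjective for all primes $\fq \subset S$, then $S' \to S$ is ind-smooth.
\end{lemma}

\begin{proof}
Let $R[x] \to S'\{y\}$ be weakly \'etale, hence formally \'etale. The ring $C = S\{y\}$ is ind-smooth over $R$. For every finite $x' \subset x$ the map $R[x'] \to C$ is submersive, so $C$ is ind-smooth over $R[x']$ by Lemma \ref{lemma-smooth}.2. A finitely presented $R[x]$-algebra descends to some $R[x']$, so $C$ is ind-smooth over $R[x]$. The surjection $C \otimes_{R[x]} S'\{y\} \to C$ is a base change of the diagonal of $R[x] \to S'\{y\}$. It is therefore flat, hence a localization \stacks{04PS}. So $C$ is ind-smooth over $S'\{y\}$. Now set $y = 0$.
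\end{proof}

\begin{prop}
\label{prop-criterion}
An ind-smooth ring map $R \to S$ satisfying \textup{(P)} or \textup{(Q)} is weakly smooth.
\end{prop}

\begin{proof}
Write $S = R[x_i]/(r_j)$, and let $\Lambda$ be the disjoint union of the set of variables and the set of relations. A \emph{subpresentation} is a subset $\Gamma \subset \Lambda$ containing all the variables which occur in its relations. It defines an $R$-algebra $S_\Gamma$, and $S$ is the colimit of the $S_\Gamma$ with $\Gamma$ finite.

\underline{Step 1.} Closed subpresentations.

In case (Q) put $m = 1$ and $g_1 = 1$. Fix a finite subpresentation $\Phi$ and lifts of $g_1, \ldots, g_m$ which generate the unit ideal of $S_\Phi$. For $g \in \{g_1, \ldots, g_m\}$ and a subpresentation $\Gamma \supset \Phi$, put $k_\Gamma = (S_\Gamma)_g$ and
$$
E_\Gamma = k_\Gamma\{v_i : i \in \Gamma\} \ \text{ in case (P)}, \qquad E_\Gamma = k_\Gamma[v_i : i \in \Gamma]/(v)^2 \ \text{ in case (Q)}.
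$$
Let $\overline{E}_\Gamma$ be the quotient by the $r_j(x+v)$, $j \in \Gamma$. It is $T(k_\Gamma/R)$ in case (P) and $k_\Gamma \oplus \Omega_{k_\Gamma/R}$ in case (Q). By hypothesis the map of germs $E_\Lambda \to \overline{E}_\Lambda$ has a section. A section is a family of elements $e_i$ of the augmentation ideal such that
$$
e_i - v_i \in (r_j(x+v))_j \ \text{ for all } i, \qquad r_j(x+e) = 0 \ \text{ for all } j.
$$
For each $\lambda \in \Lambda$ we can choose a finite subpresentation $\Gamma(\lambda) \supset \Phi \cup \{\lambda\}$ with the following properties, for all $g$. If $\lambda = i$ is a variable, $e_i$ has a representative in the augmentation ideal of $E_{\Gamma(i)}$ which satisfies the first condition there; we fix one. If $\lambda = j$ is a relation, $\Gamma(j)$ contains $\Gamma(i)$ for each $x_i$ occurring in $r_j$, and the second condition holds in $E_{\Gamma(j)}$.

Call $\Gamma$ \emph{closed} if $\Gamma(\lambda) \subset \Gamma$ for all $\lambda \in \Gamma$. Unions of closed sets are closed. For nonempty closed $\Gamma$ the $e_i$ define a section of $E_\Gamma \to \overline{E}_\Gamma$, compatibly with inclusions. We draw two conclusions.

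First, if $\Gamma \subset \Gamma'$ are closed, then $S_\Gamma \to S_{\Gamma'}$ again satisfies (P), respectively (Q). Indeed, the substitution $v \mapsto e$ preserves the ideal $(v_i : i \in \Gamma)$ of $E_{\Gamma'}$, so the section passes to the quotients by this ideal. The quotient of $\overline{E}_{\Gamma'}$ is $T(k_{\Gamma'}/S_\Gamma)$, respectively $k_{\Gamma'} \oplus \Omega_{k_{\Gamma'}/S_\Gamma}$.

Second, if $\Gamma$ is closed, then $\Theta_S(\fq) \to \Theta_{S_\Gamma}(\fq)$ is surjective. To see this, take $g \notin \fq$ and view a derivation as a map $\overline{E}_\Gamma \to \kappa(\fq)[t]/(t^2)$. Pull it back to $E_\Gamma$, extend it to $E_\Lambda$ by sending the other $v_i$ to zero, and compose with the section.

\underline{Step 2.} The induction.

Let $\Gamma \neq \Lambda$ be closed with $R \to S_\Gamma$ weakly smooth. By Lemma \ref{lemma-relative}, $S_\Gamma \to S$ is ind-smooth. We can therefore choose finite subpresentations $\Delta_1 \subset \Delta_2 \subset \cdots$, with $\Delta_1 \not\subset \Gamma$, such that $\Delta_{n+1}$ contains $\Gamma(\lambda)$ for $\lambda \in \Delta_n$ and $S_{\Gamma \cup \Delta_n} \to S_{\Gamma \cup \Delta_{n+1}}$ factors through a smooth $S_\Gamma$-algebra. Then $\Gamma' = \Gamma \cup \bigcup \Delta_n$ is closed. The map $S_\Gamma \to S_{\Gamma'}$ is countably presented and ind-smooth, and it satisfies (P) or (Q). It is weakly smooth by Propositions \ref{prop-sprays} and \ref{prop-countable}.

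Start with $\Gamma = \emptyset$ and repeat this transfinitely, taking unions at limit ordinals. By Lemma \ref{lemma-formal}.2, $R \to S_\Gamma$ is weakly smooth at every stage. The process ends with $\Gamma = \Lambda$.
\end{proof}

\section{Lifting for weakly smooth morphisms}

Lemma \ref{lemma-formal} and Proposition \ref{prop-criterion} already show that a ring map has Henselian lifts if and only if it is weakly smooth. To pass to schemes we need to know that this condition is local.

\begin{prop}
\label{prop-local}
Let $g_1, \ldots, g_m$ generate the unit ideal of an $R$-algebra $S$. If each $R \to S_{g_l}$ is weakly smooth, then so is $R \to S$.
\end{prop}

\begin{proof}
It suffices to treat $m = 2$: that case and Lemma \ref{lemma-formal} show that the $g$ with $S_g$ weakly smooth form an ideal. By Lemma \ref{lemma-formal} the map $R \to S$ satisfies (P), so by Proposition \ref{prop-criterion} we only have to prove that it is ind-smooth. Let $D \to S$ be a map from a finitely presented $R$-algebra. Choose a surjection $P \to S$ from a polynomial algebra, and put $A = P^h$ and $I = \ker(A \to S)$. Since $A$ is ind-smooth over $R$, it is enough to lift $D \to A/I$ to $A$.

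\underline{Step 1.} Smooth local models.

Lemma \ref{lemma-spray} gives submersive $D$-algebra maps $B_l \to S_{g_l}\{u_l\}$ for $l = 1,2$, where $u_1, u_2$ are disjoint sets of variables. The algebra $S_{g_1g_2}\{u_1,u_2\}$ is ind-smooth, so the map to it from $B_1 \otimes_D B_2$ factors through a smooth $R$-algebra $B_{12}$. Applying Lemma \ref{lemma-smooth}.2 twice, we may assume $B_{12}$ is smooth over both $B_1$ and $B_2$. Lift $g_1, g_2$ to $A$, where they still generate the unit ideal. Setting the $u$'s equal to zero gives compatible $D$-algebra maps
$$
\phi_1 : B_1 \to (A/I)_{g_1}, \qquad \phi_2 : B_2 \to (A/I)_{g_2}, \qquad \phi_{12} : B_{12} \to (A/I)_{g_1g_2}.
$$
Base change $D, B_1, B_2, B_{12}$ from $R$ to $A$. The pair $(A,I)$ is a filtered colimit of Henselizations of pairs of finite type over $\mathbf{Z}$. All these data, and the smoothness of $A \to B_l \to B_{12}$, descend to one of them. So we may assume $(A,I)$ is such a Henselization.

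\underline{Step 2.} Successive lifting.

Suppose we have compatible $A$-algebra maps $\phi_1, \phi_2, \phi_{12}$ with values in the localizations of $A/I^j$. Put $M = I^j/I^{j+1}$. Lift $\phi_1$ and $\phi_2$ modulo $I^{j+1}$, and then lift $\phi_{12}$ as a map of $B_1$-algebras. The remaining discrepancy is
$$
\delta = \phi_{12}|_{B_2} - \phi_2 \in \Der_A(B_2, M_{g_1g_2}).
$$
As $B_2 \to B_{12}$ is smooth, $\delta$ extends to $\delta' \in \Der_A(B_{12}, M_{g_1g_2})$. For $N$ large, $g_2^N\delta'|_{B_1}$ comes from some $\delta_1 \in \Der_A(B_1, M_{g_1})$, and $g_1^N\delta$ comes from some $\delta_2 \in \Der_A(B_2, M_{g_2})$. Write $1 = c_1g_1^N + c_2g_2^N$. Then
$$
\phi_1 - c_2\delta_1, \qquad \phi_2 + c_1\delta_2, \qquad \phi_{12} - c_2g_2^N\delta'
$$
are compatible lifts modulo $I^{j+1}$.

For each $j$ the restrictions of $\phi_1$ and $\phi_2$ to $D$ glue to a map $D \to A/I^j$. In the limit we get a lift to the completion of $A$, and (A) gives a lift to $A$.
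\end{proof}

\begin{proof}[Proof of $\implies$ direction of Theorem \ref{thm-main}]
Let $\Spec(S) \subset X$ be an affine open mapping into an affine open $\Spec(R) \subset Y$. For a Henselian pair $(A,I)$, the only open subset of $\Spec(A)$ containing $V(I)$ is the whole space. So $R \to S$ inherits Henselian lifts from $f$. It is weakly smooth by Lemma \ref{lemma-formal}.4 and Proposition \ref{prop-criterion}.
\end{proof}

\begin{proof}[Proof of $\impliedby$ direction of Theorem \ref{thm-main}]
Consider a square (\ref{equn-square}) with $f$ weakly smooth. By Lemma \ref{lemma-formal} we may base change and assume $Y = \Spec(A)$. We may also replace $X$ by any scheme \'etale over $X$ through which $t$ factors. First make $X$ quasi-compact. Then, following \cite[Section 4]{dJO}, write $X$ as a filtered colimit of quasi-compact and quasi-separated schemes mapping to $X$ by local isomorphisms \stacks{03K0}. The map $t$ factors through one of them, so we may assume $X$ is quasi-separated.

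Now $t$ is an immersion, because $f \circ t$ is. After shrinking $X$ it is a closed immersion, and by (N) we may assume $X = \Spec(S)$ is affine. This scheme is covered by principal opens which are weakly smooth over $A$. So $A \to S$ is weakly smooth by Proposition \ref{prop-local}, and Lemma \ref{lemma-formal}.3 provides the dashed arrow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diagonal}]
We have seen that 1 and 2 are equivalent, and 3 clearly implies 2. If $M$ is a projective module then $\Sym_S(M)^h$ is a projective germ, so 4 implies 2 by Proposition \ref{prop-criterion}. Assume 2, and let $R[x] \to S\{y\}$ be weakly \'etale.

For 3, adjoin variables $x_s$ and $y_s$ for all $s \in S$, and send $x_s$ to $s + y_s$. The extended map is still weakly \'etale, and now the polynomial ring surjects onto $S$. Apply Lemma \ref{lemma-same}.

For 4, the map $R \to S$ is ind-smooth by Lemma \ref{lemma-formal}. Put $T = T(S/R)$. Lemma \ref{lemma-same}, applied to $S[x] \to S \otimes_R S\{y\} \to S$, gives an isomorphism of germs $S\{v\} \cong T\{y\}$, where $v$ is a translate of $x$. Identify $J/J^2$ with the module of linear forms in $v$. This free module then decomposes as $\Omega_{S/R} \oplus \bigoplus Sy'_j$, where $y'_j$ is the linear form congruent to $y_j$ modulo $J^2$. So $\Omega_{S/R}$ is projective, and $y'$ is a $T'$-basis of $S\{v\}$ for $T' = \Sym_S(\Omega_{S/R})^h$. Lemma \ref{lemma-cancel} gives $T \cong T'$.
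\end{proof}

\begin{corollary}
Every retract $C$ of a free germ $k\{y\}$ is isomorphic to $\Sym_k(M)^h$ for a projective $k$-module $M$.
\end{corollary}

\begin{proof}
The map $k \to C$ has Henselian lifts, because $k \to k\{y\}$ does. Base change the isomorphism of Theorem \ref{thm-diagonal}.4 along the augmentation $C \to k$.
\end{proof}

\section{Finite rank and characteristic zero}

\begin{proof}[Proof of Theorem \ref{thm-finite}]
Theorem \ref{thm-main} shows that 2 implies 1. If 1 holds, then $\Omega_{X/Y}$ is finite locally free by Theorem \ref{thm-diagonal}, and applying that theorem on affine opens where it is free gives 3.

Assume 3. After localizing $S$, there are $x_1, \ldots, x_n \in S$ whose differentials form a basis of $\Omega_{S/R}$. Put $T = T(S/R)$ and $z_i = 1 \otimes x_i - x_i \otimes 1$. After a linear change of the $v_i$, Lemma \ref{lemma-inverse} shows that $T = S\{z\}$. We claim that $R[x] \to S$ is weakly \'etale. Its diagonal is flat, because
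$$
(S \otimes_{R[x]} S)^h = T/(z) = S.
$$
The map $S \to T$ given by the second factor is flat and has a retraction, so it is faithfully flat. The composite $R[x] \to S \to T$ is also the composite $R[x] \to S[x] \to S\{z\}$ of a base change of $R \to S$ and a Henselization, so it is flat. Hence $R[x] \to S$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-char-zero}]
In the first assertion, the conditions are necessary by Theorem \ref{thm-diagonal}, and sufficient by Proposition \ref{prop-criterion} and Lemma \ref{lemma-formal}.3.

A morphism with Henselian lifts is formally smooth, since square zero ideals are Henselian. Conversely, let $R \to S$ be a formally smooth map of Noetherian $\mathbf{Q}$-algebras. Then $\Omega_{S/R}$ is projective. Also $R \to S$ is flat with geometrically regular fibres, by \stacks{07NQ} applied at each prime of $S$. Such a map of Noetherian rings is ind-smooth by Popescu's theorem \stacks{07GC}. So $R \to S$ is weakly smooth by Proposition \ref{prop-criterion}, and the second assertion follows from Theorem \ref{thm-main}.
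\end{proof}

\begin{example}
\label{example-variables}
Let $R$ be the ring of eventually constant sequences in a field, and let $M \subset R$ be the ideal of finitely supported sequences. It is projective, so $S = \Sym_R(M)$ is a retract of a polynomial algebra and has Henselian lifts. Along the zero section, $\Omega_{S/R}$ has rank $0$ at the prime $M$ and rank $1$ at all the other primes, which accumulate at $M$. So $\Omega_{S/R}$ is not locally free, and $\Spec(S)$ is not locally weakly \'etale over an affine space of any dimension, finite or infinite.
\end{example}

\begin{example}
\label{example-p}
The field $K = \mathbf{F}_p(t^{1/p^\infty})$ is ind-smooth and formally \'etale over $\mathbf{F}_p$. It is not weakly \'etale over $\mathbf{F}_p$, since it is not algebraic \stacks{092R}. By Theorem \ref{thm-finite} with $n = 0$, the map $\mathbf{F}_p \to K$ does not have Henselian lifts. Thus the condition on the diagonal cannot be dropped from Theorem \ref{thm-diagonal}.4, and neither assertion of Theorem \ref{thm-char-zero} holds in characteristic $p$.
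\end{example}

\end{document}
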